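\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\hh}{\widehat h}
\newcommand{\nn}{\mathbf n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\End}{\mathrm{End}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\begin{document}
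\title{Vojta's inequality for perfect points of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global function field of characteristic $p$ and let $A$ be an arbitrary abelian variety over $K$. We prove Vojta's main conjecture, up to Frobenius, for the $K^{\perf}$-points of every smooth projective variety birational to $A$. The exceptions lie in finitely many families $Z+F^n\tau$, where $Z\subsetneq A$ is closed and $F^n\tau$ is a Frobenius orbit in the isotrivial part of $A$. These families can always be replaced by a proper closed subset if and only if $A$ has no isotrivial factor. The underlying bound on greatest common divisors holds on every subgroup of finite rank of $A(\Kb)$, and on a cone of algebraic points around it, with no restriction on the degree and no discriminant term.
\end{abstract}
\maketitle

\section{Introduction}
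Throughout, $K$ is the function field of a curve over a finite field of characteristic $p$, $\Kb$ is an algebraic closure of $K$ and $K^{\perf}\subseteq\Kb$ is the perfect closure. Let $A$ be an abelian variety over $K$ and let $\hh$ be the N\'eron--Tate height of a symmetric ample line bundle. We bound how well a point of $A(K^{\perf})$, or of any subgroup of finite rank, can approximate a subvariety of $A$. The method is to apply to each point its own power of the inverse Frobenius, so that all heights become comparable, and to study the algebraic relations between the resulting points.

\subsection{Motivation}
The full Mordell--Lang conjecture of Abramovich and Voloch \cite{AV} concerns the points of a finite rank subgroup $\Gamma\subseteq A(\Kb)$ that lie on a subvariety $Y$. Hrushovski \cite{Hru} proved it when $\Gamma\otimes\Z_{(p)}$ is finitely generated, and Ghioca and Moosa \cite{GM} showed that the general case is a problem about perfect points.

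Vojta's conjectures \cite{Voj87} address the finer problem of how \emph{close} such points can come to $Y$. Closeness is measured by two functions, recalled in Section \ref{heights}. The height $h_Y(x)$ is the normalised degree of the largest divisor modulo which $x$ lies in $Y$; it is a generalised greatest common divisor \cite{Sil05}. The proximity function $m_{Y,S}(x)$ is the part of $h_Y(x)$ coming from a finite set $S$ of places of $K$. For the varieties birational to $A$, Vojta's main conjecture reduces to the estimates
\begin{equation}\label{two}
h_Y\leq\varepsilon\hh+O(1)\ \text{ if }\operatorname{codim}Y\geq2,\qquad
m_{Y,S}\leq\varepsilon\hh+O(1)\ \text{ if }Y\neq A,
\end{equation}
which in characteristic zero are expected for rational points outside a proper closed subset.

\begin{question}
Do the estimates (\ref{two}) hold on $A(K^{\perf})$? When they do not, what are the exceptions?
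\end{question}

We answer this question without any assumption on the isogeny factors, the $p$-rank or the endomorphisms of $A$.

\subsection{Perfect points and Frobenius}
Call an abelian variety over $\Kb$ \emph{isotrivial} if it is isogenous to one defined over a finite field. An \emph{isotrivial factor} of $A$ is a non-zero isotrivial isogeny factor of $A_{\Kb}$. Two features of characteristic $p$ have to be taken into account.
\begin{enumerate}
\item[(a)] Every perfect point has a multiple in $A(K)$, so $A(K^{\perf})$ has finite rank. However, it need not be finitely generated. For $A$ simple of positive rank, Ambrosi \cite{Amb} proved that finite generation fails exactly when a non-zero idempotent of $\End(A)\otimes\Q_p$ kills the \'etale part of $A[p^\infty]$. This can happen without isotrivial factors, by an example of Helm \cite{Helm}. The degrees of the perfect points are then unbounded.
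\item[(b)] The estimates can be false. Let $A$ be an elliptic curve over $\F_q$ with Frobenius $F$, and let $\tau\in A(K)$ be a non-constant point that reduces to $0$ at a place of $S$. Then $\hh(F^n\tau)$ and $m_{0,S}(F^n\tau)$ both grow like $q^n$.
\end{enumerate}
In view of (b), the exceptional set must be allowed to move along Frobenius orbits.

\begin{definition}
A subset of $A(\Kb)$ is \emph{$F$-thin} if it is contained in a finite union of sets
$$\bigcup_{n\geq0}\big(Z(\Kb)+\varphi(F^n\tau)\big).$$
Here $Z\subsetneq A_{\Kb}$ is closed, $A_0$ is an abelian variety over a finite field with Frobenius endomorphism $F$, $\tau\in A_0(\Kb)$, and $\varphi:A_{0,\Kb}\to A_{\Kb}$ is a homomorphism.
\end{definition}

If $A$ has no isotrivial factor, $F$-thin just means not Zariski dense. In general an $F$-thin set never contains a Zariski dense finitely generated subgroup (Remark \ref{baire}).

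\subsection{Main results}
\subsubsection{Main result}
For a subgroup $\Gamma\subseteq A(\Kb)$ and $\delta>0$, consider the cone
$$\Gamma(\delta):=\{\gamma+z\ :\ \gamma\in\Gamma,\ z\in A(\Kb),\ \hh(z)\leq\delta\,\hh(\gamma)\}\supseteq\Gamma .$$

\begin{theorem}\label{main}
Let $\Gamma\subseteq A(\Kb)$ be a subgroup of finite rank, $Y\subsetneq A_{\Kb}$ a closed subscheme and $\varepsilon>0$.
\begin{enumerate}
\item If $Y$ has codimension at least $2$, there are $\delta,c>0$ and an $F$-thin set $E$ such that
$$h_Y(x)\leq\varepsilon\,\hh(x)+c\quad\text{for all }x\in\Gamma(\delta)\setminus E.$$
\item For every finite set $S$ of places of $K$ and every $d\geq1$, there are $\delta,c>0$ and an $F$-thin set $E$ such that
$$m_{Y,S}(x)\leq\varepsilon\,\hh(x)+c\quad\text{for all }x\in\Gamma(\delta)\setminus E\text{ with }[K(x):K]_{\sep}\leq d.$$
\end{enumerate}
In particular, both estimates (\ref{two}) hold on $A(K^{\perf})$ outside an $F$-thin set.
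\end{theorem}

\begin{corollary}\label{vojta}
Let $\pi:X\to A$ be a birational morphism from a smooth projective $K$-variety. Let $D$ be an effective divisor and $H$ a big divisor on $X$, let $S$ be a finite set of places and let $\varepsilon>0$. There are a constant $c$ and an $F$-thin set $E$ such that
$$m_{D,S}(x)+h_{K_X}(x)\leq\varepsilon\,h_H(x)+c\quad\text{for all }x\in X(K^{\perf})\text{ with }\pi(x)\notin E.$$
The set $E$ can be taken to be a proper closed subset, for all such data over all finite extensions of $K$, if and only if $A$ has no isotrivial factor.
\end{corollary}

\begin{remark}
Thus (a) alone causes no exceptions. On a variety without isotrivial factors, Vojta's inequality holds for perfect points in its usual form, even when the idempotents of \cite{Amb} are present.
\end{remark}

\subsubsection{Comparison with previous results}
Over number fields, the second estimate in (\ref{two}) is a theorem of Faltings \cite{Fal}, and the first was recently proved for abelian surfaces in \cite{Lev}. Over function fields of characteristic zero, proximity bounds go back to Buium and Voloch \cite{BV}. Gao \cite{Gao} proved both estimates for rational points over these fields, together with a truncated version, by complex analysis.

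In characteristic $p$, Voloch bounded the proximity of rational points on non-isotrivial elliptic curves \cite{Vol90} and on sufficiently general ordinary abelian varieties \cite{Vol95}. Hrushovski \cite[Section 6]{Hru} obtained $v$-adic distance estimates for finitely generated groups in the absence of isotrivial factors. Greatest common divisors were studied by Silverman \cite{Sil04} on products of elliptic curves, and by Corvaja and Zannier \cite{CZ} on $\mathbb G_m^2$. These results concern points over a fixed field.

Cones around groups of finite rank appear in R\'emond's work \cite{Rem} on the Mordell--Lang problem over $\overline\Q$. Liu \cite{Liu} carried that approach over to function fields of characteristic zero, and points out that his method does not work in characteristic $p$.

Our constants are not effective. We do not treat truncated counting functions, nor algebraic points outside $\Gamma(\delta)$.

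\subsection{Strategy}
We use the method of Vojta \cite{Voj91} and Faltings \cite{Fal}, which compares many points pointing in almost the same direction for the N\'eron--Tate pairing. Its usual non-vanishing step, Roth's lemma or the product theorem, is false in characteristic $p$ and has to be replaced.

\subsubsection{Twisting}
Let $(x_n)$ be a sequence of counterexamples. We raise the coordinates of $x_n$ and the coefficients of $A$ and $Y$ to the power $1/Q_n$, where $Q_n$ is a power of $p$ close to $\hh(x_n)$. The twisted points have bounded height, and the heights of the twisted varieties tend to zero. We then work in an ultrapower of $\Kb$, over the subfield $\Sigma$ of elements whose height tends to zero. This is the point of view of globally valued fields \cite{GVF}.

Proposition \ref{key} is a height inequality for generic points of varieties over $\Sigma$. Its proof uses the following fact. If a polynomial has a zero whose multiplicity is comparable with its degree, then extracting $p$-power roots gives a polynomial of \emph{bounded} degree with the same zero.

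\subsubsection{Independence}
It remains to find the algebraic relations over $\Sigma$ between the twisted points. In the isotrivial part, their differences have small height, as in Mumford's gap principle \cite{Mum}. These differences are generic unless the $x_n$ lie in an $F$-thin set (Lemma \ref{iso}). In the non-isotrivial part there are no relations at all (Proposition \ref{indep}). We prove this using $\ell$-adic monodromy and a limit formula for intersection numbers on large fibre products.

\subsubsection{Many points}
With $m$ points, the auxiliary line bundle has height $O(1)$. Because $Y$ has codimension two, imposing vanishing of relative order $\theta$ along one copy of $Y$ removes only a fraction $O(\theta^2)$ of its sections. So we can take $\theta$ of size $m^{-1/2}$ along all copies at once. This lowers the height by a multiple of $\sqrt m$, which is a contradiction for large $m$. Part (2) of the theorem follows by applying the same argument to $Y\times Y$.

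\subsection{Organisation of the paper}
Section \ref{sec2} contains the height inequality for generic points. In Section \ref{sec3} we deduce Theorem \ref{main} and Corollary \ref{vojta} from Proposition \ref{indep}, which is proved in Section \ref{sec4}.

\section{Heights of generic points}\label{sec2}
Let $k$ be the algebraic closure of $\F_p$ in $\Kb$. Varieties are integral and line bundles are written additively. We use the following standard facts on volumes of $\Q$-line bundles on a projective variety of dimension $s$ (see \cite[Sections 1.4 and 2.2]{Laz}; they hold in every characteristic). The volume depends only on the numerical class and is unchanged by birational pullback. If $M$ and $N$ are nef, then $h^0(rM)=M^sr^s/s!+O(r^{s-1})$ for sufficiently divisible $r$, and Siu's inequality
$$\vol(M-N)\geq M^s-s\,M^{s-1}N$$
holds.

\subsection{Heights}\label{heights}
Normalise the absolute values of $K$ so that the product formula holds. For a place $v$ of a finite extension $K'/K$, let $|\cdot|_v$ extend one of them and set $\varpi_v:=[K'_v:K_v]/[K':K]$. The weights $\varpi_v$ above a given place of $K$ add up to $1$, and each is at least $1/[K':K]_{\sep}$.

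For a vector or a collection of polynomials $f$ over $\Kb$, let $\|f\|_v$ be the largest absolute value of a coefficient, and put $h(f):=\sum_v\varpi_v\log\|f\|_v$. This defines the height on $\PP^R(\Kb)$; on a product of projective spaces we add the heights. For $a\in\Kb$ put $h(a):=h(1:a)$. Then $h(a^p)=ph(a)$, and $h(a)=0$ if and only if $a\in k$.

The height of a linear subspace of $\Kb^{R}$ is that of its Pl\"ucker point, and it equals the height of the orthogonal subspace. Hence
\begin{equation}\label{subspace}
\text{a subspace of $\Kb^R$ cut out by equations of height $\leq\eta$ has height $\leq R\eta$.}
\end{equation}

Let $Y$ be the subscheme of a projective variety cut out by a tuple $f$ of forms of degree $\nu$. For $x\notin Y$ put
$$\lambda_{Y,v}(x):=\log\frac{\|f\|_v\,\|x\|_v^\nu}{\|f(x)\|_v}\geq0,\qquad h_Y(x):=\sum_v\varpi_v\lambda_{Y,v}(x),$$
and let $m_{Y,S}(x)$ be the part of this sum over the places above $S$. One can equally use multihomogeneous forms. Up to $O(1)$, these functions depend only on $Y$ and are compatible with pullback. Up to a multiplicative constant as well, they are monotone for inclusions of supports \cite{Sil87}.

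\subsection{Small elements}
Fix a non-principal ultrafilter on $\N=\{1,2,\dots\}$. Let $I=\{i_1<\dots<i_r\}$ be a non-empty finite set of integers. A property of $\nn=(n_i)\in\N^I$ holds for \emph{almost all} $\nn$ if it holds for almost all $n_{i_1}$, for almost all $n_{i_2}$, \dots, for almost all $n_{i_r}$, with the quantifiers in this order. This defines ultrafilters on the sets $\N^I$ that are compatible with the projections. All limits, and the symbol $o(\cdot)$, refer to these ultrafilters.

Let $\Omega_I$ be the corresponding ultrapower of $\Kb$, and put
$$\Sigma_I:=\{(a_{\nn})\in\Omega_I\ :\ \lim h(a_{\nn})=0\}.$$
This is an algebraically closed subfield containing $k$. We omit $I$ when it is clear. The \emph{locus} of a point of a projective space over $\Omega$ is the smallest subvariety defined over $\Sigma$ that contains it.

A variety $W$ over $\Omega$ is defined over a finitely generated $k$-algebra, so it has specialisations $W_{\nn}$ over $\Kb$ for almost all $\nn$. By spreading out, a constructible property holds over $\Omega$ if and only if it holds for almost all $\nn$. Relations between $\ell$-adic cycle classes specialise in the same way.

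The \emph{closure} of a sequence $(a_n)$ in $\PP^R(\Kb)$ is the smallest closed subset of $\PP^R_{\Kb}$ containing almost all its terms. It is irreducible.

\begin{lemma}\label{ultra}
\begin{enumerate}
\item[]
\item For $J\subseteq I$, the fields $\Omega_J$ and $\Sigma_I$ are linearly disjoint over $\Sigma_J$. In particular, loci are unchanged when the index set is enlarged.
\item If $(a_n)$ has closure $V$, then $(a_{n_1},\dots,a_{n_m})$, as a point over $\Omega_{\{0,\dots,m\}}$, is a generic point of $V^m$ over $\Omega_{\{0\}}$.
\item If the points of height at most $\eta$ are dense in $Z\subseteq\PP^R_{\Kb}$, then the space of forms of degree $\nu$ vanishing on $Z$ has height at most $\nu\binom{R+\nu}{\nu}\eta$. In particular, if $\lim h(a_n)=0$, then the closure of $(a_n)$ is defined over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $a_1,\dots,a_r\in\Omega_J$ satisfy a relation $\sum c_ja_j=0$ with $c_j\in\Sigma_I$ and $c_1=1$. For $\nn\in\N^J$, let $\eta_{\nn}$ be the infimum of $\sum h(c'_j)$ over all relations $\sum c'_ja_{j,\nn}=0$ in $\Kb$ with $c'_1=1$. The given relation shows that $\lim\eta_{\nn}=0$. Choosing relations within $o(1)$ of the infimum gives a relation over $\Sigma_J$.

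(2) Fix $n_0,\dots,n_{i-1}$. A hypersurface not containing $V$ misses $a_{n_i}$ for almost all $n_i$. So $(a_{n_i})$ is generic in $V$ over $\Omega_{\{0,\dots,i-1\}}$.

(3) The space is cut out by the evaluations at points of height at most $\eta$, so (\ref{subspace}) applies. A subspace of height zero is defined over $k$.
\end{proof}

\subsection{The height inequality}
Let $\mathbf P$ be a product of projective spaces. Let $H$ be a combination of the bundles $\mathcal O(1)$ of its factors with positive rational coefficients, and let $h_H$ be the same combination of the heights. In the next statement, the degrees of the maps $\Phi_{\nn}$ are not assumed to be bounded.

\begin{proposition}\label{key}
Let $w\in\mathbf P(\Omega)$ satisfy $\lim h_H(w_{\nn})<\infty$, and suppose that its locus $W$ has dimension $s\geq1$. Fix $R'$. For almost all $\nn$, let $\Phi_{\nn}:W_{\nn}\to\PP^{R'}$ be a morphism and $\beta_{\nn}$ a positive rational number, and put
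$$N:=\beta_{\nn}\Phi_{\nn}^*\mathcal O(1),\qquad h_N:=\beta_{\nn}\,h\circ\Phi_{\nn}.$$
Assume that there are constants $c_0,c_1>0$ and numbers $\eta_{\nn}=o(1)$ such that, for almost all $\nn$,
\begin{enumerate}
\item[(i)] $\vol(H-N)\geq c_0$ on $W_{\nn}$;
\item[(ii)] $h_N(x)\leq c_1h_H(x)+\eta_{\nn}$ for all $x\in W_{\nn}(\Kb)$.
\end{enumerate}
Then $\lim h_N(w_{\nn})\leq\lim h_H(w_{\nn})$.
\end{proposition}

The first two steps of the proof follow Bombieri's version \cite{Bom} of Vojta's method. The decomposition in the third step is familiar from the theory of Frobenius powers of ideals \cite{HH} and from Derksen's work \cite{Der}.

\begin{proof}
Using a Segre--Veronese embedding and rescaling, we may assume that $\mathbf P=\PP^R$ and $H=\mathcal O(1)$. A linear change of coordinates over $k$ does not change heights. So we may assume that the projection $\pi:W\to\PP^s$ to the coordinates $X_0,\dots,X_s$ is a finite separable morphism, of degree $\Delta=\deg W$.

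Put $z_j:=X_j/X_0$. For $j>s$, the minimal polynomial $G_j(z_1,\dots,z_s,U)$ of $z_j$ over $\Sigma(z_1,\dots,z_s)$ is monic in $U$ and has coefficients in $\Sigma[z_1,\dots,z_s]$. Since $w$ is generic, neither $X_0$ nor any $\partial G_j/\partial U$ vanishes at $w$. In particular, $\pi$ is \'etale at $w$.

These properties hold for almost all $\nn$. Fix such an $\nn$ and drop it from the notation. Enlarging $\eta=o(1)$, we may assume that $\eta>0$ and that $\sum_v\varpi_v\log\|G\|_v\leq\eta$, where $G$ consists of the $G_j$ and the constant $1$. Constants implied by $\ll$ will be independent of $\nn$ and of the integer $r$ below.

\emph{Step 1: an auxiliary section.} By (i), there are arbitrarily large integers $r$ such that $\beta r\in\Z$ and $h^0(W,r(H-N))\geq c_0r^s/(2\,s!)$. For large $r$, the space $H^0(W,rH)$ has a basis of monomials and has dimension at most $2\Delta r^s/s!$. We use such a basis to define heights.

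Let $\Phi_0,\dots,\Phi_{R'}$ be the sections defining $\Phi$. Let $\mathcal S$ be the space of tuples $P=(P_0,\dots,P_{R'})$ of elements of $H^0(W,rH)$ such that
\begin{equation}\label{tuple}
P_j\Phi_l^{\beta r}=P_l\Phi_j^{\beta r}\quad\text{for all }j,l.
\end{equation}
Multiplication by $(\Phi_j^{\beta r})_j$ embeds $H^0(W,r(H-N))$ in $\mathcal S$, so $\dim\mathcal S\gg r^s$.

The points $x\in W(\Kb)$ lying above $\mathbb A^s(k)$ are dense. They satisfy $|z_j(x)|_v\leq\|G\|_v$, hence $h(x)\leq\eta$ and, by (ii), $h_N(x)\ll\eta$. Evaluating (\ref{tuple}) at these points shows that $\mathcal S$ is cut out by linear equations of height $\ll r\eta$. By (\ref{subspace}), $h(\mathcal S)\ll r^{s+1}\eta$.

The space $\mathcal S$ is defined over a finite extension $K'/K$ that does not depend on $r$. Siegel's lemma over $K'$, that is, Riemann--Roch for the vector bundle defined by $\mathcal S$, gives a non-zero $P\in\mathcal S$ with $h(P)\leq h(\mathcal S)/\dim\mathcal S+c(K')$. Taking $r$ large, we get
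$$h(P)\ll r\eta .$$

\emph{Step 2: the leading term at $w$.} Expand functions in the local parameters $T_i:=z_i-z_i(w)$, $i\leq s$. For $j>s$, let $\widetilde G_j(T,U)$ be $G_j$ recentred at $w$. Let $a_j\neq0$ be its coefficient of $U$, and put $\rho_{j,v}:=|a_j|_v/\|\widetilde G_j\|_v\leq1$.

Scale $\widetilde G_j$ so that $\|\widetilde G_j\|_v=1$. Then $a_j^{-2}\widetilde G_j(a_j^2T,a_jU)$ has $v$-integral coefficients, no constant term, and coefficient $1$ at $U$. So its root $U(T)$ with $U(0)=0$ has $v$-integral coefficients. Therefore the coefficient of $T^\kappa$ in $z_j-z_j(w)$ has absolute value at most $\rho_v^{-|\kappa|}$, where $\rho_v:=\prod_j\rho_{j,v}^2$. By the product formula and the boundedness of $h(w)$,
$$-\sum_v\varpi_v\log\rho_v=2\sum_jh(\widetilde G_j)\ll1 .$$
Normalise $w$ by $X_0=1$. The coefficient $p_{j,\kappa}$ of $T^\kappa$ in $P_j/X_0^r$ then satisfies
$$|p_{j,\kappa}|_v\leq\|P\|_v\,\|w\|_v^r\,\rho_v^{-|\kappa|}.$$

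Choose $l$ with $\Phi_l(w)\neq0$. By (\ref{tuple}), $P_l\neq0$. Let $\mu$ be its order at $w$, and choose $\kappa$ with $|\kappa|=\mu$ and $p_{l,\kappa}\neq0$. By (\ref{tuple}) again, the vectors $(p_{j,\kappa})_j$ and $(\Phi_j(w)^{\beta r})_j$ are proportional. Taking heights and dividing by $r$, we obtain
\begin{equation}\label{leading}
h_N(w)\leq h(w)+O(\eta+\mu/r).
\end{equation}

\emph{Step 3: the order of vanishing.} Fix $\theta>0$. By (\ref{leading}), it is enough to show that $\mu\leq\theta r$ for almost all $\nn$. Suppose instead that $\mu>\theta r$ for almost all $\nn$. We may assume that $\theta r\geq s$.

Let $Q\in\Kb[z_1,\dots,z_s]$ be the norm of $P_l/X_0^r$ under $\pi$. It is non-zero and has degree at most $\Delta r$. For any extension of the $v$-adic Gauss norm, the conjugates of the $z_j$ have absolute value at most $\|G\|_v$. Hence $\|Q\|_v\leq(\|P\|_v\|G\|_v^r)^\Delta$, and $h(Q)\ll r\eta$. The quotient of $Q$ by $P_l/X_0^r$ is integral over $\Kb[z_1,\dots,z_s]$, so it is regular at the smooth point $w$. As $\pi$ is \'etale at $w$, the polynomial $Q$ vanishes to order at least $\mu$ at $\pi(w)$.

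Let $p^a$ be the largest power of $p$ with $sp^a\leq\theta r$. Then $Q$ lies in the ideal $(T_1^{p^a},\dots,T_s^{p^a})$. Since $\Kb$ is perfect, we can write
$$Q=\sum_{0\leq\kappa_1,\dots,\kappa_s<p^a}z^\kappa\,Q_\kappa^{p^a}.$$
Modulo that ideal, the monomials $z^\kappa$ form a basis and $Q_\kappa^{p^a}\equiv Q_\kappa(\pi(w))^{p^a}$. Hence every $Q_\kappa$ vanishes at $\pi(w)$. A non-zero $Q_\kappa$ satisfies
$$\deg Q_\kappa\leq\frac{\Delta r}{p^a}\leq\frac{sp\Delta}{\theta},\qquad h(Q_\kappa)\leq\frac{h(Q)}{p^a}\ll\frac\eta\theta .$$
Normalise one of its coefficients to be $1$ and let $\nn$ vary. We obtain a non-zero polynomial over $\Sigma$ that vanishes at $\pi(w)$. This is impossible, since $\pi(w)$ is a generic point of $\PP^s$ over $\Sigma$.
\end{proof}

\section{Proof of the main theorem}\label{sec3}
We prove the two parts of Theorem \ref{main} together, and refer to them as cases (1) and (2).

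\subsection{Preliminary reductions}
\subsubsection{A sequence of counterexamples}
After enlarging $K$ and $\Gamma$, we may assume that $Y$ is defined over $K$ and that $\Gamma$ is the group of points having a non-zero multiple in $A(K)$. Then the statement is invariant under $\mathrm{Aut}(\Kb/K)$. Since $\Kb$ is countable, there is an increasing sequence of $\mathrm{Aut}(\Kb/K)$-stable $F$-thin sets $E_n\supseteq Y(\Kb)$ such that every $F$-thin set lies in one of them.

Suppose that the theorem is false. Choose $x_n\notin E_n$ violating it with $\delta=1/n$ and $c=n$. Since $m_{Y,S}\leq h_Y\ll\hh+1$, the sequence has the following properties.
\begin{enumerate}
\item[(A)] $\hh(x_n)\to\infty$, and $x_n$ differs from a point of $\Gamma$ by a point of height $o(\hh(x_n))$.
\item[(B)] Every $F$-thin set contains $x_n$ for only finitely many $n$.
\item[(C)] In case (1), $h_Y(x_n)\gg\hh(x_n)$. In case (2), the $x_n$ have bounded separable degree, and $\lambda_{Y,v_0}(x_n)\gg\hh(x_n)$ for almost all $n$, for a fixed place $v_0$ of $\Kb$.
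\end{enumerate}
To obtain the last assertion, note that $\lambda_{Y,v}(x_n)\geq m_{Y,S}(x_n)/|S|$ for some place $v$ above $S$, and replace $x_n$ by a conjugate.

\subsubsection{Decomposing $A$}
Let $B\subseteq A_{\Kb}$ be an abelian subvariety of minimal dimension such that the image of $x_n$ in $A_{\Kb}/B$ has height $o(\hh(x_n))$. Properties (A)--(C) are preserved if we pull back $\Gamma$ and $Y$ along an isogeny and lift the $x_n$. So we may assume that
$$A=B\times B',\qquad B=B_0\times B_1,$$
where $B_0$ is defined over $k$ and $B_1$ has no isotrivial factor. Write $x_n=(x_n^0,x_n^1,x'_n)$. The choice of $B$ gives one more property.
\begin{enumerate}
\item[(D)] We have $\hh(x'_n)=o(\hh(x_n))$. The image of $x_n$ in any fixed non-zero quotient of $B$ has height $\gg\hh(x_n)$ for almost all $n$.
\end{enumerate}
Embed $B_0$, $B_1$ and $B'$ by symmetric very ample line bundles, the first one over $k$. Embed $B$ by their exterior product $L$ on $B_0\times B_1$. From now on heights refer to these bundles.

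We enlarge $K$ again, so that all these data are defined over $K$. We may assume that the constant field $\F_q$ of $K$ has square order, and that $B_0$ and its embedding are defined over $\F_q$. Let $\mathcal C$ be the smooth projective curve over $\F_q$ with function field $K$, with a fixed projective embedding. Let $\mathfrak t\in\mathcal C(K)$ be its generic point.

\subsection{Twisting by Frobenius}\label{twisting}
\subsubsection{The twisted points}
Let $\sigma$ be the automorphism $a\mapsto a^q$ of $\Kb$. Define $Q_n=q^{e_n}$ by $Q_n\leq\hh(x_n)<qQ_n$, so that $e_n\to\infty$. A superscript $[n]$ denotes the result of applying $\sigma^{-e_n}$ to the coefficients of an object. This divides heights and logarithms of absolute values by $Q_n$. In particular, $|h-\hh|\ll1/Q_n$ on $B^{[n]}(\Kb)$, and $h=\hh$ on $B_0(\Kb)$. Put
$$y_n=(a_n,b_n):=(x_n^0,x_n^1)^{[n]}\in B^{[n]}=B_0\times B_1^{[n]},\qquad\omega_n:=(\mathfrak t,x'_n)^{[n]}.$$
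By (D), $\lim h(\omega_n)=0$.

Raising coordinates to the power $Q_n$ is an isogeny $F_n:B_1^{[n]}\to B_1$. It sends $b_n$ to $x_n^1$, and $F_n^*\Lambda=Q_n\Lambda^{[n]}$ for every line bundle $\Lambda$ on $B_1$. Consider the quasi-isogeny
$$u_n:=\mathrm{id}\times Q_n^{-1/2}F_n\in\mathrm{Hom}(B^{[n]},B)\otimes\Q .$$
It satisfies $u_n^*L=L^{[n]}$, so it preserves N\'eron--Tate heights.

Give $B(\Kb)\otimes\R$ the seminorm $|x|:=\hh(x)^{1/2}$, and let $F$ be the Frobenius of $B_0$ over $\F_q$. The sequence
$$u_n(y_n)=\big(F^{-e_n}x_n^0,\ Q_n^{-1/2}x_n^1\big)$$
is bounded. The algebra $\Q[F]$ is finite-dimensional and contains $F^{-1}$. So, by (A), the sequence is at distance $o(1)$ from a fixed finite-dimensional subspace. It therefore has a limit
\begin{equation}\label{limit}
\xi=(\xi_0,\xi_1):=\lim u_n(y_n),\qquad|\xi|^2=\lim h(y_n)\geq1 .
\end{equation}
This is the only use we make of the finite rank of $\Gamma$.

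\subsubsection{The twisted equations}
Let $Y$ be cut out in $B\times B'$ by a tuple $f$ of forms over $K$ of bidegree $(\nu,\nu')$, with $\nu\geq1$. Normalise one coefficient of $f$ and one fixed coordinate of $x'_n$ to be $1$, and put $f_n:=f(\,\cdot\,,x'_n)^{[n]}$. By (B), the sequence $(x'_n)$ has closure $B'$. So, for almost all $n$, the zero locus of $f_n$ in $B^{[n]}$ has codimension at least $2$ in case (1), and at least $1$ in case (2).

We define a tuple $G_{n,n'}$ of forms of bidegree $(\nu,\nu)$ on $B^{[n]}\times B^{[n']}$, with coordinates $(X,X')$. In case (1), it consists of the products of the entries of $f_n(X)$ with the powers $(X'_l)^\nu$. In case (2), we add the products of the entries of $f_{n'}(X')$ with the powers $X_l^\nu$. In both cases, the zero locus of $G_{n,n'}$ has codimension at least $2$.

\begin{lemma}\label{gain}
The limit
$$\rho:=\lim\Big(\nu h(y_n)+\nu h(y_{n'})-h\big(G_{n,n'}(y_n,y_{n'})\big)\Big)$$
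is positive.
\end{lemma}
\begin{proof}
Put $\lambda_{n,v}:=\log(\|y_n\|_v^\nu/\|f_n(y_n)\|_v)$. Then
$$\lambda_{Y,v}(x_n)/Q_n-\lambda_{n,v}=\log(\|f\|_v\|x'_n\|_v^{\nu'})/Q_n .$$
These differences are non-negative, and their weighted sum over $v$ is $o(1)$. The expression in the lemma equals $\sum_v\varpi_v\lambda_{n,v}$ in case (1), and $\sum_v\varpi_v\min(\lambda_{n,v},\lambda_{n',v})$ in case (2). Case (1) now follows from (C). In case (2), we use that $\lambda_{Y,v}\geq0$ and keep only the place $v_0$. Its weight in $K(x_n,x_{n'})$ is bounded below, because the separable degrees are bounded.
\end{proof}

\subsection{Independence of the twisted points}
Let $V$ be the closure of $(\omega_n)$. It is defined over $k$ by Lemma \ref{ultra}(3). The next lemma is where Frobenius orbits enter.

\begin{lemma}\label{iso}
The sequence $(a_n,\omega_n)$ has closure $B_0\times V$.
\end{lemma}
\begin{proof}
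Let $Z\subseteq B_0\times V$ be the closure, and let $B_0$ act by translation on the first factor. The translates of $Z$ form the image of a morphism from $B_0$ to a Hilbert scheme. This image $O$ is closed. We embed the Hilbert scheme in a Grassmannian over $k$, using forms of a large fixed degree.

For fixed $n$, the translate $Z-a_n$ is the closure of the sequence $(a_{n'}-a_n,\omega_{n'})_{n'}$, whose heights tend to $|\xi_0-a_n|^2$. By Lemma \ref{ultra}(3), the Hilbert point of $Z-a_n$ has height $\ll|\xi_0-a_n|^2$, which tends to $0$. By the same lemma, the closure of this sequence of Hilbert points is defined over $k$. It lies in $O$, so $O$ contains a $k$-point. Thus
$$Z=Z_0+\tau,\quad\text{with $\tau\in B_0(\Kb)$ and $Z_0$ defined over $k$.}$$

Suppose that $Z\neq B_0\times V$. Choose a multihomogeneous form $P$ over $k$ that vanishes on $Z_0$ but not on $B_0\times V$. For almost all $n$, the form $P(\,\cdot\,,\omega_n)$ vanishes at $a_n-\tau$ and is not identically zero on $B_0$. The form $P$ has finitely many conjugates under $\sigma$, so $P':=\sigma^{e_n}(P)$ is the same for almost all $n$. Applying $\sigma^{e_n}$, we find that $P'(\,\cdot\,,\mathfrak t,\,\cdot\,)$ is not identically zero on $B_0\times B'$, and that
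$$P'(x_n^0-F^{e_n}\tau,\ \mathfrak t,\ x'_n)=0 .$$
So almost all $x_n$ lie in one $F$-thin set, contrary to (B).
\end{proof}

We now work with the index set $\{0,\dots,m\}$. Write $\mathbf a_i$, $\mathbf b_i$, $\mathbf y_i$, $\boldsymbol\omega_i$ for the points over $\Omega$ defined by $a_{n_i}$, $b_{n_i}$, $y_{n_i}$, $\omega_{n_i}$. Write $\mathbf B_i$ for the abelian variety defined by $B_1^{[n_i]}$. It is defined over $k(\boldsymbol\omega_i)\subseteq\Sigma$. Let $T\subseteq B_0$ be the locus of $\mathbf a_0$, which is defined over $\Sigma_{\{0\}}$. In Section \ref{sec4} we prove the following.

\begin{proposition}\label{indep}
For every $m$, the locus of $(\mathbf a_0,\mathbf b_1,\dots,\mathbf b_m)$ is $T\times\mathbf B_1\times\dots\times\mathbf B_m$.
\end{proposition}

\subsection{A big line bundle}
Let $m\geq4$ be an even square and put $W:=T\times\prod_{i=1}^m\mathbf B_i$. By (\ref{limit}), the points $\mathbf z_i:=\mathbf a_i-\mathbf a_0$ lie in $B_0(\Sigma)$. So the maps
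$$\pi_i:W\to B_0\times\mathbf B_i,\qquad(a,b_1,\dots,b_m)\mapsto(a+\mathbf z_i,b_i)$$
are defined over $\Sigma$. Together they identify $W$ with the locus of $(\mathbf y_1,\dots,\mathbf y_m)$. Since $|\xi|\geq1$, its dimension $s$ is positive.

\subsubsection{Blowing up}
For $1\leq j\leq m/2$, let $G_j$ be the tuple defined by $G_{n_{2j-1},n_{2j}}$. Let $\widetilde W$ be the locus of
$$w:=\big((\mathbf y_i)_{i},\ (G_j(\mathbf y_{2j-1},\mathbf y_{2j}))_{j}\big).$$
It is the closure of the graph of a rational map on $W$, so $\widetilde W\to W$ is birational. Let $L_i$ be the pullback of $\mathcal O(1)$ by $\pi_i$, and put $H_j:=L_{2j-1}+L_{2j}$. The tuple $G_j$ cuts out an effective Cartier divisor $D_j$ on $\widetilde W$. The pullback of $\mathcal O(1)$ from the projective space in which $G_j$ takes its values is $\nu H_j-D_j$.

\begin{lemma}\label{transverse}
The image of $D_j$ in $W$ has dimension at most $s-2$. For $j\neq j'$, so does $D_j\cap D_{j'}\subseteq\widetilde W$.
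\end{lemma}
\begin{proof}
Let $\Sigma'\subseteq\Sigma$ be the algebraic closure of $\Sigma_{\{0\}}(\boldsymbol\omega_1,\dots,\boldsymbol\omega_m)$. The varieties $T$ and $\mathbf B_i$ and the tuples $G_j$ are defined over $\Sigma'$. By Lemmas \ref{iso} and \ref{ultra}(2), the point $(\mathbf a_1,\dots,\mathbf a_m)$ is generic in $B_0^m$ over $\Omega_{\{0\}}(\boldsymbol\omega_1,\dots,\boldsymbol\omega_m)$. Hence $\mathbf z:=(\mathbf z_1,\dots,\mathbf z_m)$ is generic in $B_0^m$ over $\Sigma'$.

Let $\Pi_j$ be the closure of the graph of $G_j$ on $(B_0\times\mathbf B_{2j-1})\times(B_0\times\mathbf B_{2j})$. Consider the maps of $\Sigma'$-varieties
$$T\times\prod_j\Pi_j\longrightarrow T\times\prod_i(B_0\times\mathbf B_i)\longrightarrow B_0^m,$$
where the second sends $(a,(a_i,b_i)_i)$ to $(a_i-a)_i$. The fibre of the middle variety over $\mathbf z$ is $W$, and the fibre of the left one contains $\widetilde W$. In the middle variety, the zero locus of $G_j$ has codimension at least $2$. In the left one, the divisors cut out by $G_j$ and $G_{j'}$ come from different factors, so they meet in codimension at least $2$. The lemma follows by passing to the fibre over the generic point $\mathbf z$.
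\end{proof}

\subsubsection{The volume}
We specialise to almost all $\nn$ and drop $\nn$ from the notation. Put $U:=\prod_iQ_{n_i}^{1/2}$, so that $\Phi:=\sum_{i=1}^m(Uu_{n_i})\circ\pi_i$ is a morphism $W\to B$. Define
$$N:=\frac1{mU^2}\Phi^*L,\qquad M:=\Big(1+\frac2m\Big)\sum_{i=1}^mL_i-N .$$
A rational quadratic form in variables $t_1,\dots,t_m$ defines a numerical class on $B^m$, by sending $(\sum c_it_i)^2$ to the pullback of $L$ under $\sum c_i\mathrm{pr}_i$. Positive semidefinite forms give nef classes. After pulling back by $(u_{n_i}\pi_i)_i$, the class $L_i$ corresponds to $t_i^2$ and $N$ corresponds to $(\sum t_i)^2/m$. By the Cauchy--Schwarz inequality, $\sum c_iL_i-N$ is therefore nef whenever $c_i>0$ and $\sum1/c_i\leq m$. Since $2+(m-1)m/(m+2)\leq m$ for $m\geq4$, we deduce that
\begin{equation}\label{nef}
M-\frac2m\sum_iL_i,\qquad M-\frac12L_i,\qquad M-\frac14H_j\qquad\text{are nef.}
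\end{equation}
The first class shows that $M^s\geq(2/m)^s$. The third is an average of two classes of the second type.

\begin{lemma}\label{big}
Let $g=\dim B$ and $\theta:=1/(8g\nu\sqrt m)$. On $\widetilde W$ we have
$$\vol\Big(M-\theta\sum_jD_j\Big)\geq\frac34M^s\geq\frac34\Big(\frac2m\Big)^s.$$
\end{lemma}
\begin{proof}
Fix $j$ and put
$$P:=\frac{H_j}4,\qquad P':=P-\frac{D_j}{4\nu},\qquad M':=M-P,\qquad\lambda:=4\nu\theta\leq1 .$$
The classes $P$, $P'$ and $M'$ are nef, and hence so is $M-\theta D_j=M'+(1-\lambda)P+\lambda P'$. Both $P$ and $P'$ come from $\Pi_j$, so a product of more than $2g$ of them vanishes. By Lemma \ref{transverse} and the projection formula, $M'^{s-r}P^{r-1}P'=M'^{s-r}P^r$ for $r\geq1$. Expanding, and discarding the non-negative terms that involve $P'^2$, we get
\begin{align*}
(M-\theta D_j)^s&\geq\sum_{r\leq2g}\binom sr M'^{s-r}P^r\big((1-\lambda)^r+r\lambda(1-\lambda)^{r-1}\big)\\
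&\geq\Big(1-\binom{2g}2\lambda^2\Big)M^s\geq\Big(1-\frac1{2m}\Big)M^s .
\end{align*}

By Lemma \ref{transverse}, the pullbacks of the $D_j$ to the normalisation of $\widetilde W$ have no common components. On the normalisation, and for sufficiently divisible $r$, the space $H^0(r(M-\theta\sum D_j))$ is therefore the intersection of the $m/2$ subspaces $H^0(r(M-\theta D_j))$ of $H^0(rM)$. Each of these has codimension at most $M^sr^s/(2m\,s!)+O(r^{s-1})$. Adding the codimensions gives the lemma.
\end{proof}

\subsection{Conclusion}
We apply Proposition \ref{key} to the point $w$, the class $N$ and
$$H:=\Big(1+\frac2m-\theta\nu\Big)\sum_iL_i+\theta\sum_j(\nu H_j-D_j).$$
Since $H-N=M-\theta\sum D_j$, condition (i) is Lemma \ref{big}. Condition (ii) holds because, uniformly in $x\in\widetilde W_{\nn}(\Kb)$,
\begin{equation}\label{cs}
h_N(x)=\frac1m\Big|\sum_iu_{n_i}\pi_i(x)\Big|^2+o(1)\leq\sum_ih(\pi_i(x))+o(1).
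\end{equation}
By (\ref{limit}) and Lemma \ref{gain},
$$\lim h_N(w_{\nn})=m|\xi|^2,\qquad\lim h_H(w_{\nn})=(m+2)|\xi|^2-\frac{m\theta\rho}2 .$$
So Proposition \ref{key} gives $\rho\leq32g\nu|\xi|^2/\sqrt m$. Since $\rho>0$, this is false for large $m$. This proves Theorem \ref{main}, assuming Proposition \ref{indep}.\qed

\subsection{Vojta's inequality and the exceptional set}
\begin{proof}[Proof of Corollary \ref{vojta}]
The pullback of a non-zero invariant top form shows that $K_X$ is represented by an effective $\pi$-exceptional divisor. Its image $Y$ has codimension at least $2$. Outside a proper closed subset of $X$, and for a suitable constant $c'$, we have
$$h_{K_X}\leq c'h_Y\circ\pi+c',\qquad m_{D,S}\leq c'm_{\pi(D),S}\circ\pi+c',\qquad\hh\circ\pi\leq c'h_H+c'.$$
The inequality now follows from Theorem \ref{main} with $\Gamma=A(K^{\perf})$ and $d=1$. If $A$ has no isotrivial factor, every $F$-thin set lies in a proper closed subset.

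Conversely, suppose that $A$ has an isotrivial factor. We construct a Zariski dense set of exceptions with $X=A$. Such an example can be pushed forward along an isogeny. So we may assume that $A=A_0\times A'$, with $A_0$ defined over $\F_q$ and of dimension $r\geq1$. Enlarging $\F_q$, choose a curve $C\subseteq A_0$ over $\F_q$ that passes through $0$ and generates $A_0$. The sum $D_0$ of $r-1$ copies of $C$ is a divisor, and $D_0+C=A_0$.

Enlarge $K$ so that $C$ has a non-constant $K$-point $\tau$ and $A'(K)$ is Zariski dense. The latter is possible because every non-zero abelian variety over $\Kb$ has a non-torsion point \cite{FJ}. Let $S$ consist of a place at which $\tau$ reduces to $0$, and put $D:=D_0\times A'$. Consider the points
$$x=(F^{n_1}\tau+\dots+F^{n_r}\tau,\ x')\notin D,\qquad x'\in A'(K),$$
where $n_r$ is large in terms of $n_1,\dots,n_{r-1}$ and $x'$. They are Zariski dense, however large $n_r$ is required to be. Each differs from a point of $D$ by $(F^{n_r}\tau,0)$, so $m_{D,S}(x)\gg q^{n_r}\gg\hh(x)$.
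\end{proof}

\begin{remark}\label{baire}
An $F$-thin set cannot contain a Zariski dense finitely generated group $\Gamma$. Indeed, suppose that it does, and take a local field over which $\Gamma$ and the data defining the set are rational. The sequence $F^n\tau$ is the sum of a periodic sequence and a sequence tending to $0$, so its closure is compact and countable. Hence the compact group $\overline\Gamma$ is covered by countably many translates of proper subvarieties. By Baire's theorem, one of them contains a coset of an open subgroup of $\overline\Gamma$. But such a subgroup has finite index, so it is Zariski dense.
\end{remark}

\section{Algebraic independence}\label{sec4}
\subsection{Statement}
We prove Proposition \ref{indep}. In this section $g$ is the dimension of $B_1$, which we may assume positive, $L$ is the chosen line bundle on $B_1$, and $u_n:=Q_n^{-1/2}F_n$. Let $d_i$ be the transcendence degree of $\mathbf b_i$ over $\Sigma(\mathbf a_0,\mathbf b_1,\dots,\mathbf b_{i-1})$. We have to show that $d_i=g$ for all $i$.

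By Lemma \ref{ultra}(1), the transcendence degree over $\Sigma$ of a tuple formed by $\mathbf a_0$ and some of the $\mathbf b_i$, $i\geq1$, depends only on how many $\mathbf b_i$ it contains. So the sequence $(d_i)$ is non-increasing, as for an indiscernible sequence in model theory. Choose $m_0\geq1$ and $d$ such that $d_i=d$ for all $i>m_0$. \emph{We assume that $d<g$}, and we will contradict (D).

\subsection{Reduction to a fibre product}\label{fibre}
Put $w_0:=(\mathbf a_0,\mathbf b_1,\dots,\mathbf b_{m_0})$, and let $e$ be the dimension of its locus. By (D) we have $|\xi_1|>0$, so $e\geq1$. For large $m$, put $J:=\{m_0+1,\dots,m_0+m\}$. For $I\subseteq J$, let $W_I$ be the locus of $(w_0,(\mathbf b_i)_{i\in I})$. Then
\begin{equation}\label{dims}
\dim W_I=e+|I|d .
\end{equation}
Write $W:=W_J$ and $s:=e+md$.

For $i\in J$, let $X_i\subseteq\mathbf B_i$ be the smallest subvariety that contains $\mathbf b_i$ and is defined over the algebraic closure of $\Sigma(w_0)$. It has dimension $d$. By (\ref{dims}), the components of the geometric generic fibre of $W\to W_{J\setminus I}$ are conjugates of $\prod_{i\in I}X_i$. They all have the same cycle class, because the $\mathbf B_i$ are defined over the algebraically closed field $\Sigma$. Hence, for almost all $\nn$:
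\begin{equation}\label{fibres}
\text{the general fibre of $W\to W_{J\setminus I}$ is homologous to a positive multiple of $\textstyle\prod_{i\in I}X_i$.}
\end{equation}

Suppose that $d\geq1$. Applying $\sigma^{e_{n_i}}$ to $X_{i,\nn}$ gives a subvariety $X\subseteq B_1$ of bounded degree. So the numerical class of the $1$-cycle
$$\zeta:=\frac{d}{L^d\cdot X}\,L^{d-1}\cdot X$$
takes only finitely many values, and it is the same for almost all $\nn$. By Lemma \ref{ultra}(1), it depends neither on $i$ nor on $m$. Since $u_n^*\Lambda\equiv\Lambda^{[n]}$ for all $\Lambda$, the class $\zeta$ is also the image under $u_{n_i}$ of the corresponding $1$-cycle on $X_{i,\nn}$. If $d=0$, put $\zeta:=0$. In both cases $L\cdot\zeta=d$.

\subsection{Monodromy}
Let $H_0$ be the sum of the bundles $\mathcal O(1)$ on the factors of $w_0$. For $i\in J$, let $L_i$ be the bundle $\mathcal O(1)$ on $\mathbf B_i$. We use $\Q_\ell$-cohomology, with $\ell\neq p$. The next lemma is where we use that $B_1$ has no isotrivial factor.

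\begin{lemma}\label{mono}
For almost all $\nn$, we have $\int_W\alpha\,L_i^j\,\alpha'=0$ whenever $i\in J$, $j\geq0$, $\alpha\in H^1(B_1^{[n_i]})$, and $\alpha'$ is a cohomology class on the product of the other factors.
\end{lemma}
\begin{proof}
We have to show that the Künneth component of $L_i^j\cdot[W]$ in $H^{2g-1}(\mathbf B_i)\otimes H^*(\text{other factors})$ vanishes. It is enough to do this over $\Sigma$.

Extend $B_1$ to a projective abelian scheme over an open subset $\mathcal C^\circ\subseteq\mathcal C$. Then $B_1^{[n]}$ is its fibre at $\mathfrak t^{[n]}$. The sequence $(\mathfrak t^{[n]})$ has closure $\mathcal C$, because $e_n\to\infty$. By Lemma \ref{ultra}(2), the varieties $\mathbf B_1,\dots,\mathbf B_{m_0+m}$ are thus the fibres at the coordinates of a generic point of $(\mathcal C^\circ_k)^{m_0+m}$.

Let $\mathcal F\subseteq\Sigma$ be a finitely generated extension of $k$ over which this point and $W$ are defined. The absolute Galois group of $\mathcal F$ fixes the class $L_i^j\cdot[W]$, and its image in $\pi_1(\mathcal C_k^\circ)^{m_0+m}$ is open. So the class is fixed by an open subgroup of the $i$-th factor $\pi_1(\mathcal C_k^\circ)$. This subgroup acts trivially on the cohomology of the other factors. It has no invariants in $H^{2g-1}(\mathbf B_i)\simeq V_\ell(B_1)$, because by the Lang--N\'eron theorem \cite{LN}, $B_1$ has only finitely many torsion points over each finite extension of $kK$.
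\end{proof}

\subsection{A limit formula}
We specialise to an $\nn$ for which the conclusions above hold. Put $H:=H_0+\sum_{i\in J}L_i$. For $\Lambda\in\NS(B_1)\otimes\Q$, define a class on $W$ by
$$N_\Lambda:=\frac1m\Big(\sum_{i\in J}u_{n_i}\mathrm{pr}_i\Big)^*\Lambda=\frac1m\sum_{i,j\in J}P_{ij}.$$
Here $P_{ii}$ is the pullback of $u_{n_i}^*\Lambda$ from the $i$-th factor. For $i\neq j$, $P_{ij}=P_{ji}$ is a divisor class in $H^1\otimes H^1$ of the factors $i$ and $j$. Since $N_\Lambda$ comes from $B_1$, we have $N_\Lambda^r=0$ for $r>g$. So
$$\chi_m(\Lambda):=\frac{(H-N_\Lambda)^s}{H^s}$$
is a polynomial of degree at most $g$ in $\Lambda$. Let $\mathrm{add}:B_1^r\to B_1$ denote the sum map.

\begin{lemma}\label{clt}
For each $\Lambda$, we have
$$\chi_m(\Lambda)=\chi(\Lambda)+O(1/m),\qquad\text{where}\quad\chi(\Lambda):=\sum_{r=0}^g\frac{(-1)^r}{r!^2}\int_{\zeta^{\times r}}(\mathrm{add}^*\Lambda)^r.$$
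The implied constant is independent of $m$ and $\nn$.
\end{lemma}
\begin{proof}
The argument is modelled on the method of moments for the central limit theorem. For a class $\alpha$ on $W$, put
$$\langle\alpha\rangle:=\int_W\alpha\exp(H)\Big/\int_W\exp(H).$$
Then $\chi_m(\Lambda)=\langle\exp(-N_\Lambda)\rangle$. So it is enough to show, for $1\leq r\leq g$, that
\begin{equation}\label{moment}
\langle N_\Lambda^r\rangle=\frac1{r!}\int_{\zeta^{\times r}}(\mathrm{add}^*\Lambda)^r+O(1/m).
\end{equation}

For $I\subseteq J$, put $L_I:=\sum_{i\in I}L_i$ and
$$p_j(I):=\binom sj\frac{L_I^j\,(H-L_I)^{s-j}}{H^s}.$$
These numbers are non-negative and have sum $1$, and $\sum_jjp_j(I)=\langle L_I\rangle$. The class $L_I$ comes from $W_I$, and $H-L_I$ comes from $W_{J\setminus I}$. By (\ref{dims}), it follows that $p_j(I)=0$ unless $|I|d\leq j\leq|I|d+e$. In particular, $\epsilon_i:=\langle L_i\rangle-d\geq0$. Since $\langle H\rangle=s$, we obtain
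\begin{equation}\label{excess}
\sum_{i\in J}\epsilon_i\leq e,\qquad1-p_{|I|d}(I)\leq\sum_{i\in I}\epsilon_i .
\end{equation}

Expand $m^rN_\Lambda^r$ as a sum of monomials $\alpha=P_{i_1j_1}\cdots P_{i_rj_r}$. If some index occurs exactly once among $i_1,j_1,\dots,i_r,j_r$, then $\langle\alpha\rangle=0$ by Lemma \ref{mono}. For the other monomials, the set $I$ of indices that occur has at most $r$ elements. Write
$$\langle\alpha\rangle=\sum_{j\geq r}\langle\alpha\rangle_j,\qquad\langle\alpha\rangle_j:=\frac{s!}{(j-r)!\,(s-j)!}\cdot\frac{\alpha\,L_I^{j-r}(H-L_I)^{s-j}}{H^s},$$
and put $\langle\alpha\rangle_j:=0$ for $j<r$. There is a constant $c$, depending only on $\Lambda$, such that $cL_I\pm P$ is nef for each factor $P$ of $\alpha$. Therefore
\begin{equation}\label{dominate}
|\langle\alpha\rangle_j|\ll\frac{j!}{(j-r)!}\,p_j(I)\ll p_j(I),
\end{equation}
where the second inequality holds because only $j\leq rd+e$ contribute. So $\langle\alpha\rangle=O(1)$. There are $O(m^{r-1})$ monomials with $|I|<r$, and together they contribute $O(1/m)$ to $\langle N_\Lambda^r\rangle$.

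Now fix $I$ with $|I|=r$. Let $\alpha_I$ be the sum of the monomials in which each index of $I$ occurs exactly twice. It is the pullback of the Künneth component of type $(2,\dots,2)$ of $(\mathrm{add}^*\Lambda)^r$. This is the only component that pairs non-trivially with $\zeta^{\times r}$. The cycle $(H-L_I)^{s-rd}\cdot W$ is a multiple of the general fibre of $W\to W_{J\setminus I}$. By (\ref{fibres}) and the definition of $\zeta$, we get
$$\langle\alpha_I\rangle_{rd}=p_{rd}(I)\,\frac{\int_{\prod X_i}\alpha_I\exp(L_I)}{\int_{\prod X_i}\exp(L_I)}=p_{rd}(I)\int_{\zeta^{\times r}}(\mathrm{add}^*\Lambda)^r .$$
Together with (\ref{excess}) and (\ref{dominate}), this gives
$$\langle\alpha_I\rangle=\int_{\zeta^{\times r}}(\mathrm{add}^*\Lambda)^r+O\Big(\sum_{i\in I}\epsilon_i\Big).$$
By (\ref{excess}), the average of $\sum_{i\in I}\epsilon_i$ over the $\binom mr$ subsets $I$ is at most $re/m$. Summing over $I$ and dividing by $m^r$ proves (\ref{moment}).
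\end{proof}

Since the degrees are bounded, the derivatives of $\chi_m$ also converge to those of $\chi$, uniformly in $\nn$.

\subsection{Construction of a quotient}
Suppose that $d\geq1$. By Bertini's theorem, $\zeta$ is $\kappa$ times the class of an integral curve in $B_1$, for some rational $\kappa>0$. Let $\mathcal J$ be the Jacobian of the normalisation of this curve, $g'$ its dimension, $\Theta$ its theta class and $\iota:\mathcal J\to B_1$ the induced homomorphism. By Poincar\'e's formula \cite{Mat}, the $r$-th power of the curve pushes forward to the numerical class $r!\,\Theta^{g'-r}/(g'-r)!$ on $\mathcal J$ for $r\leq g'$. For $r>g'$ it pushes forward to zero. Hence
\begin{equation}\label{jac}
\chi(\Lambda)=\frac{(\Theta-\kappa\,\iota^*\Lambda)^{g'}}{g'!}.
\end{equation}
If $d=0$ then $\chi=1$, and (\ref{jac}) holds with $\mathcal J=0$ and $\kappa=1$. Put $\Theta_t:=\Theta-t\kappa\,\iota^*L$.

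\begin{lemma}\label{quotient}
The class $\Theta_t$ is ample for $0\leq t<1$. There is a class $\Lambda_0$ on $B_1$, pulled back from a symmetric ample $\Q$-line bundle on a non-zero quotient of $B_1$, such that $\Theta_1-\kappa\,\iota^*\Lambda_0$ is nef.
\end{lemma}
\begin{proof}
The classes $N_L$ and $H-N_L$ are nef, the second by the Cauchy--Schwarz inequality as in (\ref{nef}). So, for $0\leq t<1$,
$$\chi_m(tL)=\sum_{r\leq g}\binom sr(1-t)^r\,\frac{(H-N_L)^{s-r}N_L^r}{H^s}\geq(1-t)^g .$$
Letting $m\to\infty$, we find that $\Theta_t^{g'}>0$ for $0\leq t<1$. On an abelian variety, a nef real class with positive top self-intersection is ample. Hence the segment $\Theta_t$, which starts at $\Theta$, cannot leave the ample cone before $t=1$.

In particular $\Theta_1$ is a nef rational class. So it is the pullback of an ample class on a quotient $\mathcal J/\mathcal J_0$, where $\mathcal J_0$ is an abelian subvariety. By (\ref{jac}),
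$$\chi(tL)=\sum_rc_r(1-t)^r,\qquad c_r:=\frac{\Theta_1^{g'-r}(\kappa\,\iota^*L)^r}{r!\,(g'-r)!}\geq0 .$$
We have $\sum c_r=1$, and $c_r=0$ for $r<\dim\mathcal J_0$. Differentiating at $t=0$ gives
$$\dim\mathcal J_0\leq\sum_rrc_r=L\cdot\zeta=d<g .$$
So $B_1/\iota(\mathcal J_0)$ is non-zero. The pullback to $\mathcal J$ of a class on this quotient descends to $\mathcal J/\mathcal J_0$, where $\Theta_1$ is ample. We can therefore take for $\Lambda_0$ the pullback of a small enough multiple of any symmetric ample bundle on $B_1/\iota(\mathcal J_0)$.
\end{proof}

\subsection{End of the proof}
Fix a rational number $0<t<1$, and put
$$\Lambda:=tL+\frac{\Lambda_0}{g'+1}.$$
The classes $H-tN_L$ and $N_{\Lambda_0}$ are nef. Write $\partial$ for the derivative in the direction $\Lambda_0$. Siu's inequality gives
$$\frac{\vol(H-N_\Lambda)}{H^s}\geq\chi_m(tL)+\frac{\partial\chi_m(tL)}{g'+1}.$$
By Lemma \ref{quotient}, the class $\Theta_t-\kappa\,\iota^*\Lambda_0$ is nef. So (\ref{jac}) shows that $-\partial\chi(tL)\leq g'\chi(tL)$. Thus, as $m\to\infty$, the right-hand side above converges, uniformly in $\nn$, to a number that is at least $\chi(tL)/(g'+1)>0$. For every large $m$, the volume of $H-N_\Lambda$ is therefore bounded below by a positive constant for almost all $\nn$.

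We apply Proposition \ref{key} to the point $(w_0,(\mathbf b_i)_{i\in J})$. For $\Phi$ we take the morphism $\sum_{i\in J}(Uu_{n_i})\circ\mathrm{pr}_i$, with $U:=\prod_{i\in J}Q_{n_i}^{1/2}$, followed by the embedding of $B_1$ given by a fixed multiple of $\Lambda$. We choose $\beta$ so that $N=N_\Lambda$. We have just checked condition (i), and condition (ii) follows as in (\ref{cs}). Let $\hh_\Lambda$ denote the N\'eron--Tate quadratic form of $\Lambda$. Using (\ref{limit}), we obtain
$$m\,\hh_\Lambda(\xi_1)\leq\lim h_{H_0}(w_{0,\nn})+m\,\hh_L(\xi_1).$$
The first term on the right is finite and independent of $m$. Dividing by $m$ and letting $m\to\infty$, we get
$$\hh_{\Lambda_0}(\xi_1)\leq(g'+1)(1-t)\,\hh_L(\xi_1).$$
Letting $t\to1$ gives $\lim\hh_{\Lambda_0}(x_n^1)/Q_n=\hh_{\Lambda_0}(\xi_1)=0$. So the image of $x_n$ in a non-zero quotient of $B_1$ has height $o(\hh(x_n))$, contrary to (D). Hence $d=g$. This proves Proposition \ref{indep}, and with it Theorem \ref{main}.\qed

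\end{document}
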